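\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Recurrence and transience of smooth cocycles over translations of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ define a minimal translation of $\T^d$, and let $m\geq 2$. We determine when the Birkhoff sums of a regular function $\varphi:\T^d\to\R^m$ of mean zero can tend to infinity almost everywhere. This happens for some $C^\infty$ function if and only if the uniform Diophantine exponent of $\alpha$ is infinite, and there is a similar criterion for analytic functions. For $m=2$ we find the critical smoothness for every $\alpha$. For general $m$ it equals $d(1-1/m)$ for almost every $\alpha$. The vectors at which the critical smoothness for $m=2$ exceeds its typical value form a set of Hausdorff dimension $d-\frac{d}{2d+2}$. We also construct transient cocycles over non-singular pairs, which answers a question of Chevallier and Conze.
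\end{abstract}

\maketitle

\section{Introduction}

In \cite{Yoccoz1,Yoccoz2}, Yoccoz discovered that the Birkhoff sums of an analytic function over a translation of a torus can escape to infinity although the function has mean zero.

Let $\alpha\in\R^d$ be \emph{totally irrational}, meaning that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$. A function $\varphi:\T^d=\R^d/\Z^d\to\R^m$ generates the cocycle
$$S_n\varphi(x):=\sum_{i=0}^{n-1}\varphi(x+i\alpha).$$
We call $\varphi$ \emph{centered} if its integral is zero, \emph{recurrent} if $\liminf_n|S_n\varphi(x)|=0$ for almost every $x$, and \emph{transient} if $|S_n\varphi(x)|\to\infty$ for almost every $x$. Every $\varphi$ is recurrent or transient, according as the skew product $(x,y)\mapsto(x+\alpha,y+\varphi(x))$ is conservative or dissipative (see \cite{Schmidt}).

Three cases are classical. A centered function is recurrent if $m=1$, by Atkinson's theorem \cite{Atkinson}. It is recurrent if $d=1$ and it has bounded variation, by the Denjoy--Koksma inequality. It is also recurrent if it is $C^\infty$ and $\alpha$ is Diophantine, since it is then a coboundary.

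Yoccoz's example has $d=m=2$, and its vector $\alpha$ is built for the purpose. Chevallier and Conze \cite{CC1} gave recurrence results and a further transient example over $\T^2$. In \cite[\S2.1]{CC2} they point out that the vectors in both examples are singular in Khintchine's sense, and ask for a transient cocycle over a non-singular pair. Behind this lies a general question.

\begin{problem}\label{problem}
Which translations carry a centered transient cocycle of a given regularity?
\end{problem}

For $k\in\Z^d$ let $|k|$ be the supremum norm, let $\|\cdot\|$ be the distance to the nearest integer, and put
$$\psi(K):=\min_{0<|k|\leq K}\|k\cdot\alpha\|.$$
The vector $\alpha$ is \emph{singular} if $K^d\psi(K)\to0$. Its \emph{uniform exponent} $\hat\omega(\alpha)$ is the supremum of those $w$ for which $\psi(K)\leq K^{-w}$ for all large $K$. We define $\rho(\alpha)$ to be the supremum of those $r$ for which
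\begin{equation}\label{def_rho}
\|k\cdot\alpha\|\leq (K|k|)^{-r},\qquad 0<|k|\leq K,
\end{equation}
has a solution $k\in\Z^d$ for all large $K$. By Dirichlet's theorem, $d/2\leq\hat\omega(\alpha)/2\leq\rho(\alpha)\leq\hat\omega(\alpha)$. Below, $C^r$ and $H^r$ are the H\"older and Sobolev classes of real order $r>0$.

\begin{theorem}\label{main}
Let $\alpha\in\R^d$ be totally irrational, and let $m\geq2$.
\begin{enumerate}
\item If $r>\rho(\alpha)$, every centered $\varphi\in H^r(\T^d,\R^2)$ is recurrent. If $r<\rho(\alpha)$, there is a centered transient $\varphi:\T^d\to\R^2$ in $C^r\cap H^r$.
\item There is a centered transient $\varphi\in C^\infty(\T^d,\R^m)$ if and only if $\hat\omega(\alpha)=\infty$.
\item There is a centered transient real analytic $\varphi:\T^d\to\R^m$ if and only if
\begin{equation}\label{exp_condition}
\psi(K)\leq e^{-cK}\quad\text{for some $c>0$ and all large $K$.}
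\end{equation}
\end{enumerate}
\end{theorem}

To treat finite smoothness for all $m$, set
$$D_r(n):=\sup_{k\neq0}\frac{\|nk\cdot\alpha\|}{|k|^r\|k\cdot\alpha\|},\qquad
N_r(R):=\#\{n\geq1:D_r(n)\leq R\},\qquad
\gamma(\alpha,r):=\limsup_{R\to\infty}\frac{\log N_r(R)}{\log R}.$$
The number $\gamma(\alpha,r)\in[1,\infty]$ is a critical dimension, as the number $2$ is for simple random walks.

\begin{theorem}\label{higher}
Let $\alpha\in\R^d$ be totally irrational, and let $m\geq2$.
\begin{enumerate}
\item If $m<\gamma(\alpha,r)$, every centered $\varphi\in H^r(\T^d,\R^m)$ is recurrent. If $m>\gamma(\alpha,r)$, then for each $s<r$ there is a centered transient $\varphi:\T^d\to\R^m$ in $C^s\cap H^s$.
\item If $r<d(1-1/m)$, there is always a centered transient $\varphi:\T^d\to\R^m$ in $C^r\cap H^r$. If $r\geq d(1-1/m)$, then for almost every $\alpha$, and for every badly approximable $\alpha$, all centered $\varphi\in H^r(\T^d,\R^m)$ are recurrent.
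\end{enumerate}
\end{theorem}

In particular, every minimal translation of $\T^2$ carries a centered transient $C^1$ cocycle with values in $\R^3$. The next theorem answers the question of Chevallier and Conze with values in the plane, and finds the exact smoothness at which singularity becomes necessary.

\begin{theorem}\label{nonsingular}
\begin{enumerate}
\item Let $f=\mathbf 1_{[0,1/2)}-\frac12$. There is a non-singular totally irrational $\alpha\in\R^2$ over which $\varphi(x_1,x_2)=(f(x_1),f(x_2))$ is transient.
\item Some non-singular totally irrational $\alpha\in\R^d$ carries a centered transient $\varphi\in H^r(\T^d,\R^2)$ if and only if $r<d$.
\end{enumerate}
\end{theorem}

Finally, let $\mathcal E_d$ be the set of totally irrational $\alpha\in\R^d$ which carry a centered transient $\varphi\in C^r(\T^d,\R^2)$ for some $r>d/2$. It has measure zero by Theorem \ref{higher}.

\begin{theorem}\label{dimension}
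For every $d\geq1$ we have $\dim_H\mathcal E_d=d-\dfrac{d}{2d+2}$.
\end{theorem}

These results belong to the study of cylindrical cascades over toral translations, for which we refer to the survey of Dolgopyat and Fayad \cite{DF}. Yoccoz's construction interlaces the continued fractions of $\alpha_1$ and $\alpha_2$, so that at each time one of the coordinates is nearly periodic. The same alternation appears in a note of Herman \cite{Herman2}, who obtains analytic sums in $\mathbb C^2$ which diverge uniformly, and in Fayad's mixing time changes of linear flows \cite{Fayad}. In these works the translation is chosen together with the function. Theorems \ref{main} and \ref{higher} concern an arbitrary given translation, and as far as we know no necessary and sufficient condition was available.

We now describe the proof. A Fourier mode of frequency $k$ and size $c$ moves the sum at a speed of order $c$, until a time of order $1/\|k\cdot\alpha\|$ at which it turns back. The sums can therefore escape if, whenever one mode turns back, a slower one has already carried them far away. This requires a very small divisor at every scale, which explains the appearance of uniform exponents. In the other direction, a transient walk cannot stay for much more than $R^m$ steps in a ball of radius $R$. So a sequence of scales without very small divisors forces recurrence.

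The packing argument just mentioned is standard, and the new point is that it is sharp. We select $O(\log K)$ frequencies of size at most $K$ which control all the others, and give them Gaussian coefficients. The resulting function has sums of size at least $D_r(n)$, up to a constant, at all times $n$. Both directions of Problem \ref{problem} are thus reduced to estimating $N_r(R)$. For Theorem \ref{dimension} we show that $\rho(\alpha)>d/2$ forces the associated orbit in the space of lattices to spend half of its time in the cusp, and that one half is the right proportion. We then apply results of \cite{KKLM} and \cite{DFSU}.

Some borderline cases are not decided here.

\begin{problem}
What happens for a general $\alpha$ when $r=\rho(\alpha)$ in Theorem \ref{main}, or when $m=\gamma(\alpha,r)$ in Theorem \ref{higher}? What is the analogue of Theorem \ref{dimension} for $m\geq3$?
\end{problem}

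Here is the plan of the paper.
\begin{itemize}
\item Section 2 reduces recurrence and transience to a counting problem.
\item Section 3 constructs the smooth, analytic and piecewise constant examples.
\item Section 4 carries out the counting and proves Theorems \ref{main} and \ref{higher}.
\item Section 5 gives the lower and upper bounds for $\dim_H\mathcal E_d$, and completes Theorems \ref{nonsingular} and \ref{dimension}.
\end{itemize}

\begin{notation}
We write $A\ll B$ if $A\leq CB$, where $C$ may depend on $d$, $m$, $\alpha$, $\varphi$ and fixed exponents. We use the Euclidean norm for values of $\varphi$ and the supremum norm elsewhere. Lebesgue measure is denoted by $\mu$, and $e(t)=e^{2\pi it}$. For centered $\varphi$ we put $\|\varphi\|_{H^r}^2=\sum|k|^{2r}|\hat\varphi(k)|^2$. Recall that $C^r\subset H^s$ for $s<r$, and that $\sum|k|^r|\hat\varphi(k)|<\infty$ implies $\varphi\in C^r\cap H^r$.
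\end{notation}

\section{Preliminaries on cocycles and reduction to counting}

Fix a totally irrational $\alpha$. The $n$th Birkhoff sum of $e(k\cdot x)$ is $E_n(k\cdot\alpha)e(k\cdot x)$, where $E_n(t)=\sum_{i<n}e(it)$. Since $|E_n(t)|=|\sin\pi nt|/|\sin\pi t|$, we have
\begin{equation}\label{kernel}
\frac2\pi\frac{\|nt\|}{\|t\|}\leq|E_n(t)|\leq\frac\pi2\frac{\|nt\|}{\|t\|},\qquad
|E_n(t)|\leq\min\Big(n,\frac1{\|t\|}\Big).
\end{equation}
Also $\|nt\|/\|t\|\leq n$, with equality when $n\|t\|\leq1/2$.

The first lemma is a form of the usual growth criterion for recurrence (compare \cite{Schmidt,CC1,CC2}).

\begin{lemma}\label{packing}
If $\varphi\in L^2(\T^d,\R^m)$ is not recurrent, there is a constant $C_\varphi$ such that
$$\#\{n\geq1:\|S_n\varphi\|_{L^2}\leq R\}\leq C_\varphi R^m\quad\text{for all }R\geq1.$$
\end{lemma}

\begin{proof}
There are $\epsilon>0$, $n_0\geq1$ and a set $B$ of positive measure such that $|S_n\varphi|\geq\epsilon$ on $B$ for all $n\geq n_0$. Put $L=(2/\mu(B))^{1/2}$ and
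$$B_n=\{x:x+n\alpha\in B,\ |S_n\varphi(x)|\leq LR\}.$$
If $\|S_n\varphi\|_{L^2}\leq R$, then $\mu(B_n)\geq\mu(B)/2$ by Chebyshev's inequality. If $x\in B_n$ and $n'\geq n+n_0$, then
$$|S_{n'}\varphi(x)-S_n\varphi(x)|=|S_{n'-n}\varphi(x+n\alpha)|\geq\epsilon.$$
An $\epsilon$-separated subset of a ball of radius $LR$ has at most $(2LR/\epsilon+1)^m$ points. Treating each residue class modulo $n_0$ separately, we see that no $x$ belongs to more than $n_0(2LR/\epsilon+1)^m$ of the sets $B_n$. Integrating over $x$ gives the result.
\end{proof}

Most of our transient functions will be Gaussian Fourier series, as studied in \cite{Kahane}.

\begin{lemma}\label{gaussian}
Let $k_j\in\Z^d\setminus\{0\}$, with repetitions allowed, and let $c_j>0$ satisfy $\sum c_j<\infty$. Put
$$\sigma(n)^2=\sum_jc_j^2|E_n(k_j\cdot\alpha)|^2,$$
and suppose that $\sum_n\sigma(n)^{-m}<\infty$. Let $\xi_j,\xi_j'$ be independent standard Gaussian vectors in $\R^m$. Then
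$$\varphi(x)=\sum_jc_j\big(\xi_j\cos(2\pi k_j\cdot x)+\xi_j'\sin(2\pi k_j\cdot x)\big)$$
is almost surely centered and transient. If $w\geq0$ satisfies $\sum c_jw(|k_j|)<\infty$, then $\sum w(|k|)|\hat\varphi(k)|<\infty$ almost surely.
\end{lemma}

\begin{proof}
The sum $\sum c_jw(|k_j|)(|\xi_j|+|\xi_j'|)$ has finite expectation. This gives the last assertion and, for $w=1$, the uniform convergence of the series. For fixed $x$,
$$S_n\varphi(x)=\sum_jc_j(\xi_j\operatorname{Re}z_j+\xi_j'\operatorname{Im}z_j),\qquad z_j=E_n(k_j\cdot\alpha)e(k_j\cdot x),$$
is a Gaussian vector with covariance $\sigma(n)^2I$. Hence $\mathbb P(|S_n\varphi(x)|\leq R)\ll R^m\sigma(n)^{-m}$ for every $R$. By the Borel--Cantelli lemma, $|S_n\varphi(x)|\to\infty$ almost surely. Fubini's theorem finishes the proof.
\end{proof}

We cannot give the coefficient $|k|^{-r}$ to every frequency without losing smoothness. The following ordered version of the choice of a maximal dissociated set (see \cite[Chapter 4]{TaoVu}) shows that very few frequencies are needed.

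\begin{lemma}\label{selection}
For each integer $a\geq0$ there is a set $G_a\subset\{k:0<|k|\leq2^a\}$ with $\#G_a\ll a+1$ such that
$$\frac{\|nk\cdot\alpha\|}{\|k\cdot\alpha\|}\leq\sum_{l\in G_a}\frac{\|nl\cdot\alpha\|}{\|l\cdot\alpha\|}
\qquad\text{for all $n\geq1$ and $0<|k|\leq2^a$.}$$
\end{lemma}

\begin{proof}
Go through the vectors $0<|k|\leq2^a$ in order of non-decreasing $\|k\cdot\alpha\|$. Keep a vector if it is not a combination, with coefficients in $\{0,\pm1\}$, of those kept before it. Let $G_a$ be the set of kept vectors, and let $g=\#G_a$.

Distinct subsets of $G_a$ have distinct sums, since otherwise the last element of their symmetric difference would not have been kept. Thus $2^g\leq(2^{a+1}g+1)^d$, and so $g\ll a+1$. Each $k$ is a $\{0,\pm1\}$-combination of vectors $l\in G_a$ with $\|l\cdot\alpha\|\leq\|k\cdot\alpha\|$. The triangle inequality for $\|\cdot\|$ now gives the claim.
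\end{proof}

\begin{proposition}\label{reduction}
\begin{enumerate}
\item If $\limsup_{R\to\infty}N_r(R)/R^m>0$, every centered $\varphi\in H^r(\T^d,\R^m)$ is recurrent.
\item If $\gamma(\alpha,r)<m$ and $0<s<r$, there is a centered transient $\varphi:\T^d\to\R^m$ in $C^s\cap H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $N_r(R)\geq cR^m$ for arbitrarily large $R$, where $c>0$, and that $\varphi$ is not recurrent. Given $\eta>0$, write $\varphi$ as the sum of a centered trigonometric polynomial and a function of $H^r$ norm at most $\eta$. The polynomial has bounded Birkhoff sums. By Parseval's identity and \eqref{kernel},
$$\|S_n\varphi\|_{L^2}\leq C(\eta)+2\eta D_r(n).$$
For large $R$, every $n$ with $D_r(n)\leq R$ therefore satisfies $\|S_n\varphi\|_{L^2}\leq3\eta R$. Lemma \ref{packing} gives $c\leq C_\varphi(3\eta)^m$, which is false for small $\eta$.

(2) Fix $s<s'<r$. In Lemma \ref{gaussian} use one term for each pair $(a,l)$ with $l\in G_a$, of frequency $l$ and coefficient $2^{-as'}$. Given $k\neq0$, let $a$ be the least integer with $|k|\leq2^a$. By Lemma \ref{selection} and \eqref{kernel},
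$$\sigma(n)\geq2^{-as'}\max_{l\in G_a}|E_n(l\cdot\alpha)|
\gg\frac{2^{-as'}}{a+1}\frac{\|nk\cdot\alpha\|}{\|k\cdot\alpha\|}
\gg\frac{\|nk\cdot\alpha\|}{|k|^r\|k\cdot\alpha\|}.$$
Thus $\sigma(n)\gg D_r(n)$. Since $\gamma(\alpha,r)<m$, a dyadic decomposition gives $\sum_nD_r(n)^{-m}<\infty$. So the random series is almost surely transient. It lies almost surely in $C^s\cap H^s$, because $\sum_a(a+1)2^{a(s-s')}<\infty$.
\end{proof}

\section{Alternating resonances and transient cocycles}

This section contains two constructions in which consecutive ranges of time are covered by different resonances. The first extends the examples of Yoccoz \cite{Yoccoz2} and Herman \cite{Herman2} to all the vectors allowed by Theorem \ref{main}.

\begin{proposition}\label{smooth_example}
Let $\alpha$ be totally irrational with $\hat\omega(\alpha)=\infty$. Then there are centered $C^\infty$ functions $\varphi:\T^d\to\R^2$ and $\Phi:\T^d\to\mathbb C^2$ such that $\varphi$ is transient and
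$$\min_x|S_n\Phi(x)|\gg n^{3/4}\quad\text{for all large }n.$$
If \eqref{exp_condition} holds, both functions can be taken real analytic.
\end{proposition}

\begin{proof}
Put $P_0=16$. For $j\geq1$ let $k_j$ be a shortest non-zero vector with $\|k_j\cdot\alpha\|\leq P_{j-1}^{-2}$, and put
$$P_j=\|k_j\cdot\alpha\|^{-1},\qquad c_j=P_{j-1}^{-1/4}.$$
Then $P_j\geq P_{j-1}^2$, $c_1=1/2$ and $c_{j+1}\leq c_j^2$. As $\hat\omega(\alpha)=\infty$, we have $\log|k_j|=o(\log P_{j-1})$. Hence $\sum c_j|k_j|^r<\infty$ for all $r$. Under \eqref{exp_condition} we have $|k_j|\ll\log P_{j-1}$, and so $\sum c_je^{h|k_j|}<\infty$ for some $h>0$.

Given a large $n$, choose $j$ with $P_{j-1}\leq2n\leq P_j$. Then $n\|k_j\cdot\alpha\|\leq1/2$, and \eqref{kernel} gives
\begin{equation}\label{active}
c_j|E_n(k_j\cdot\alpha)|\geq\frac2\pi c_jn,\qquad c_jn\geq n(2n)^{-1/4}.
\end{equation}
Thus $\sigma(n)\gg n^{3/4}$, and Lemma \ref{gaussian} with $m=2$ provides $\varphi$.

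Next let
$$\Phi(x)=\Big(\sum_{i\text{ odd}}c_ie(k_i\cdot x),\ \sum_{i\text{ even}}c_ie(k_i\cdot x)\Big),$$
and consider the coordinate of $S_n\Phi(x)$ which contains the index $j$. The terms with $i\leq j-2$ contribute at most $\sum_{i\leq j-2}P_i\leq2P_{j-2}\leq2(2n)^{1/2}$. Those with $i>j$ contribute at most $2c_j^2n$. Both bounds are $o(c_jn)$, so the estimate for $\Phi$ follows from \eqref{active}.
\end{proof}

For the step function, the two coordinates of $\alpha$ again take turns in being nearly rational. Between two turns we insert a scale at which $\alpha$ has no unusually small divisor. We use the Denjoy--Koksma inequality \cite[VI.3]{Herman1} in the following form: if $f=\mathbf 1_{[0,1/2)}-\frac12$, $\gcd(p,q)=1$ and $|\theta-p/q|\leq q^{-2}$, then $|\sum_{i<q}f(z+i\theta)|\leq4$ for all $z$.

For $\alpha\in\R^2$, write $\theta_j=\alpha_1$ if $j$ is odd and $\theta_j=\alpha_2$ if $j$ is even.

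\begin{lemma}\label{pair}
There are $\alpha\in\R^2$, integers $K_j\geq j^{100}$, and reduced fractions $p_j/Q_j$ with $Q_j$ odd, such that for all $j\geq1$:
\begin{enumerate}
\item $\psi(K_j)\geq K_j^{-2}/40$;
\item $0<|Q_j\theta_j-p_j|\leq2K_j^{-1.9}$ and $Q_{j+1}\leq K_j^{1.7}$;
\item $\big|\sum_{i<n}f(z+ip_{j+1}/Q_{j+1})\big|\leq K_j^{0.04}$ for all $z$ and all $n<Q_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct open rectangles $U_j$ with $\overline U_{j+1}\subset U_j$, such that the side of $U_j$ corresponding to $\theta_j$ contains $p_j/Q_j$. Start with $U_1=(0,1)^2$ and $p_1/Q_1=1/3$. For the inductive step we may assume by symmetry that $j$ is odd. Thus $U_j=J\times I$ and $p_j/Q_j\in J$.

Choose a compact set $Y\subset I$ with $\mu(Y)>\mu(I)/2$, and $c>0$, such that $\|qy\|\geq cq^{-1.01}$ for all $y\in Y$ and $q\geq1$. Let $K=K_j\geq j^{100}$ be large in terms of all these data, and put
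$$x_0=(p_j+K^{-1.9})/Q_j\in J.$$
Let $0<|k_1|\leq K$. Then $\|k_1x_0\|\geq K^{-1.9}$ if $Q_j$ divides $k_1$, and $\|k_1x_0\|\geq1/Q_j-K^{-0.9}$ otherwise. For $k_2\neq0$,
$$\mu\{y\in I:\|k_1x_0+k_2y\|<K^{-2}/20\}\leq\frac{\mu(I)+2/|k_2|}{10K^2}.$$
The sum of these bounds over $|k|\leq K$, $k_2\neq0$, is $\frac25\mu(I)+o(1)$. Hence there is $y_0\in Y$ with
\begin{equation}\label{good_scale}
\|k_1x_0+k_2y_0\|\geq K^{-2}/20\quad\text{for all }0<|k|\leq K.
\end{equation}

The denominators $q_i$ of the convergents of $y_0$ satisfy $q_{i+1}\leq q_i^{1.01}/c$. So the first two of them which exceed $K^{1.6}$ are at most $K^{1.7}$. One of these two is odd, and we let $p_{j+1}/Q_{j+1}$ be the corresponding convergent. It lies within $K^{-3.2}$ of $y_0$, and hence in $I$. It also lies within $q_i^{-2}$ of each earlier convergent of denominator $q_i$. Any $n<Q_{j+1}$ can be written as $\sum b_iq_i$, with $O(\log K)$ terms and with integers $0\leq b_i\leq q_{i+1}/q_i\leq K^{0.017}/c$. The Denjoy--Koksma inequality, applied to each block of length $q_i$, gives (3) for large $K$.

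Let $U_{j+1}$ be a rectangle around $(x_0,p_{j+1}/Q_{j+1})$ with closure in $U_j$. Take it so small that all its points satisfy (2) and lie within $K^{-3}/80$ of $(x_0,y_0)$. By \eqref{good_scale} they satisfy (1) as well. Any $\alpha\in\bigcap_jU_j$ has the required properties.
\end{proof}

\begin{proposition}\label{step_example}
The pair $\alpha$ of Lemma \ref{pair} is totally irrational and non-singular, and $\varphi(x_1,x_2)=(f(x_1),f(x_2))$ is transient over it.
\end{proposition}

\begin{proof}
The first two assertions follow from Lemma \ref{pair}(1). For $x\in\T^2$ write $z_j=x_1$ if $j$ is odd and $z_j=x_2$ if $j$ is even. By the Borel--Cantelli lemma, almost every $x$ satisfies
$$\operatorname{dist}(Q_jz_j,\tfrac12\Z)>j^{-2}\quad\text{for all large }j.$$
Fix such an $x$, and put $T_j=j^{-2}|Q_j\theta_j-p_j|^{-1}$. Then $T_j\geq K_j^{1.88}/2$, so every large $n$ lies in an interval $[T_j,T_{j+1}]$ with $j$ large.

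For such $n$ and $j$, drop the index $j+1$ from $z$, $\theta$, $p$ and $Q$. For $i<n$,
$$|i\theta-ip/Q|\leq\frac1{(j+1)^2Q}<\operatorname{dist}(z+ip/Q,\tfrac12\Z).$$
Hence $f(z+i\theta)=f(z+ip/Q)$. The latter sequence has the odd period $Q$ and takes the values $\pm1/2$, so its sum over a period has absolute value at least $1/2$. By parts (2) and (3) of Lemma \ref{pair},
$$|S_n\varphi(x)|\geq\frac12\Big\lfloor\frac nQ\Big\rfloor-K_j^{0.04}\geq\frac14K_j^{0.18}-\frac12-K_j^{0.04}.$$
The right side tends to infinity with $j$.
\end{proof}

\section{Counting times with small Birkhoff sums}

We now estimate $N_r(R)$ for a fixed totally irrational $\alpha$. For $K\geq1$ put
$$M_r(K):=\max_{0<|k|\leq K}\frac1{|k|^r\|k\cdot\alpha\|},$$
and note that $M_r(K)\leq1/\psi(K)$.

\begin{lemma}\label{easy_count}
\begin{enumerate}
\item If $R\geq M_r(K)$, then $N_r(R)\geq\lfloor RK^r\rfloor$.
\item If $r<d$, then $\gamma(\alpha,r)\leq d/(d-r)$.
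\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the supremum defining $D_r(n)$, the terms with $|k|\leq K$ are at most $M_r(K)$, and the others are at most $nK^{-r}$.

(2) Let $K=\lceil(2n)^{1/d}\rceil$. Dirichlet's theorem gives $0<|k|\leq K$ with $\|k\cdot\alpha\|\leq1/(2n)$. Hence $D_r(n)\geq nK^{-r}\gg n^{1-r/d}$.
\end{proof}

In the plane, the lower bound of Lemma \ref{easy_count} already gives the correct threshold.

\begin{theorem}\label{counting}
If $0<r<s<\rho(\alpha)$, then for all large $R$,
$$N_r(R)\ll R^{3/2}+R^{2-\frac{s-r}{2r}}.$$
In particular $\gamma(\alpha,r)<2$.
\end{theorem}

\begin{proof}
Let $N\geq R^{3/2}$, and let us count the integers $n\in[N,2N)$ with $D_r(n)\leq R$. Define $K$ by $N=2RK^r$. If $R$ is large then so is $K$, and \eqref{def_rho} provides $0<|k|\leq K$ with
$$\delta:=\|k\cdot\alpha\|\leq(K|k|)^{-s}.$$
Put $h=R|k|^r$, so that $1\leq h\leq N/2$. If $D_r(n)\leq R$, then $\|n\delta\|\leq h\delta$. That is, $|n-i/\delta|\leq h$ for some integer $i$. This forces $N/2\leq i/\delta\leq5N/2$, and so $1\leq i\leq5N\delta/2$. Each $i$ accounts for at most $3h$ values of $n$. The number of such $n$ is therefore at most
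$$8N\delta h\leq8NRK^{-s}=16R^2\Big(\frac N{2R}\Big)^{1-s/r}.$$
Sum this over $N=2^jR^{3/2}$, $j\geq0$, and add $R^{3/2}$ for the smaller values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $r>\rho(\alpha)$, there are arbitrarily large $K$ with $M_r(K)\leq K^r$. For $R=K^r$, Lemma \ref{easy_count} gives $N_r(R)\geq\lfloor R^2\rfloor$, and Proposition \ref{reduction}(1) applies. If $r<\rho(\alpha)$, choose $r<r'<\rho(\alpha)$. Then $\gamma(\alpha,r')<2$ by Theorem \ref{counting}, and Proposition \ref{reduction}(2) applies.

In (2) and (3), sufficiency follows from Proposition \ref{smooth_example}, after adding zero coordinates if $m>2$. We prove necessity.

(2) Suppose that $\hat\omega(\alpha)<w<\infty$, and put $r=(m-1)w$. There are arbitrarily large $K$ with $M_r(K)\leq1/\psi(K)\leq K^w$. For $R=K^w$ we get $N_r(R)\geq\lfloor R^m\rfloor$. So all centered functions in $H^r(\T^d,\R^m)$ are recurrent.

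(3) Let $\varphi$ be centered and analytic, so that $\sum_{|k|>K}|\hat\varphi(k)|\ll e^{-hK}$ for some $h>0$. By \eqref{kernel},
$$\sup_x|S_n\varphi(x)|\ll\psi(K)^{-1}+ne^{-hK}.$$
If \eqref{exp_condition} fails, there are arbitrarily large $K$ with $\psi(K)\geq e^{-hK/(2m)}$. For these $K$ we have $\|S_n\varphi\|_{L^2}\ll e^{hK/(2m)}$ for all $n\leq e^{hK}$. Lemma \ref{packing} shows that $\varphi$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Part (1) is contained in Proposition \ref{reduction}. If $r<r'<d(1-1/m)$, then $\gamma(\alpha,r')\leq d/(d-r')<m$ by Lemma \ref{easy_count}. This gives the first assertion of (2).

For the second we may take $r=d(1-1/m)$. We claim that
\begin{equation}\label{typical}
\liminf_{K\to\infty}K^{r-d}M_r(K)<\infty
\end{equation}
for the vectors in question. This is clear if $\alpha$ is badly approximable, that is, if $\|k\cdot\alpha\|\gg|k|^{-d}$. For each integer $K$ and each $C>0$,
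$$\mu\{\alpha\in\T^d:M_r(K)>CK^{d-r}\}\leq\sum_{0<|k|\leq K}\frac{2}{CK^{d-r}|k|^r}\leq\frac{C(d,r)}C.$$
By Fatou's lemma, \eqref{typical} fails on a set of measure at most $C(d,r)/C$. Since $C$ is arbitrary, the claim follows.

By \eqref{typical}, there is $C$ such that Lemma \ref{easy_count} applies with $R=CK^{d-r}=CK^{d/m}$ for arbitrarily large $K$. It gives $N_r(R)\geq\lfloor CK^d\rfloor\gg R^m$, and Proposition \ref{reduction}(1) concludes the proof.
\end{proof}

\section{Hausdorff dimension of exceptional translation vectors}

By Theorem \ref{main}(1) and the inclusion $C^r\subset H^s$ for $s<r$,
\begin{equation}\label{exceptional}
\mathcal E_d=\{\alpha\text{ totally irrational}:\rho(\alpha)>d/2\}.
\end{equation}
We study this set through the unimodular lattices
$$\Lambda_\alpha(t):=\big\{\big(e^t(l+k\cdot\alpha),\,e^{-t/d}k\big):l\in\Z,\ k\in\Z^d\big\}\subset\R^{d+1}.$$
Let $\lambda_\alpha(t)$ be the length of a shortest non-zero vector of $\Lambda_\alpha(t)$.

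\subsection{Lower bound for the dimension}

We need one case of the variational principle of Das, Fishman, Simmons and Urba\'nski.

\begin{theorem}[See \cite{DFSU}]\label{variational}
Let $0<a_0<b_0<a_1<b_1<\cdots$ tend to infinity. Define $F:[0,\infty)\to\R$ by
$$F(t)=-\min\Big(\frac{t-a_j}d,\ b_j-t\Big)\quad\text{on }[a_j,b_j],$$
and by $F=0$ elsewhere. The set of $\alpha\in\R^d$ for which $\log\lambda_\alpha-F$ is bounded has Hausdorff dimension at least
$$d-\limsup_{T\to\infty}\frac1T\,\mu\{t\in[0,T]:F'(t)<0\}.$$
\end{theorem}

\begin{remark}
In the terminology of \cite{DFSU}, the map $(F,-F/d,\dots,-F/d)$ is a $1\times d$ template. Its local contraction rate is $d-1$ where $F'<0$, and $d$ elsewhere. The statement is the variational principle applied to the collection of templates at bounded distance from this one.
\end{remark}

\begin{proposition}\label{lower}
Let $1<\beta<\tau$. The non-singular totally irrational $\alpha\in\R^d$ with $\rho(\alpha)\geq d\beta/(1+\tau)$ form a non-empty set of Hausdorff dimension at least
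$$d-\frac d{d+1}\cdot\frac{\tau(\beta-1)}{\tau-1}.$$
\end{proposition}

\begin{proof}
Take $a_j=\tau^j$ and $b_j=\beta\tau^j$ in Theorem \ref{variational}. The function $F$ decreases exactly on the intervals $[a_j,t_j]$, where $t_j=(a_j+db_j)/(d+1)$. For $a_j\leq T\leq a_{j+1}$,
$$\frac1T\,\mu\{t\leq T:F'(t)<0\}\leq\frac d{d+1}\cdot\frac{\beta-1}{\tau^j}\sum_{i\leq j}\tau^i
\leq\frac d{d+1}\cdot\frac{\tau(\beta-1)}{\tau-1}.$$
So the set in Theorem \ref{variational} has at least the stated dimension. The gaps $[b_{j-1},a_j]$ keep the upper limit in that theorem below $1$, so the set also has positive dimension and is non-empty.

Let $\alpha$ belong to it. Then $\lambda_\alpha(a_j)\geq c$ for some $c>0$ and all $j$. Hence $\|k\cdot\alpha\|\geq ce^{-a_j}$ whenever $0<|k|<ce^{a_j/d}$. It follows that $\alpha$ is totally irrational and non-singular.

On the other hand $\lambda_\alpha(t_j)\ll e^{F(t_j)}$, and $F(t_j)=-(t_j-a_j)/d=-(b_j-t_j)$. So there is a constant $C$ and, for each $j$, a non-zero integer vector $(l,k)$ with
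$$|k|\leq Ce^{a_j/d},\qquad|l+k\cdot\alpha|\leq Ce^{-b_j}.$$
For large $j$ we have $k\neq0$. If $Ce^{a_j/d}\leq K\leq Ce^{a_{j+1}/d}$, then $|k|\leq K$ and $K|k|\leq C^2e^{(1+\tau)\tau^j/d}$. Thus $k$ solves \eqref{def_rho} for any fixed $r<d\beta/(1+\tau)$, once $j$ is large.
\end{proof}

If $\beta>(1+\tau)/2$, these vectors lie in $\mathcal E_d$. Letting $\beta\downarrow(1+\tau)/2$ and then $\tau\downarrow1$, we obtain
\begin{equation}\label{lower_bound}
\dim_H\mathcal E_d\geq d-\frac d{2d+2}.
\end{equation}

\subsection{Upper bound for the dimension}

Here we use the estimate of Kadyrov, Kleinbock, Lindenstrauss and Margulis for orbits which spend a given proportion of their time in the cusp.

\begin{theorem}[{See \cite[Theorem 1.5 and Remark 2.1]{KKLM}}]\label{escape}
Let $0<p\leq1$. The set of $\alpha\in\R^d$ such that
\begin{equation}\label{proportion}
\liminf_{T\to\infty}\frac1T\,\mu\{t\in[0,T]:\lambda_\alpha(t)\leq\epsilon\}\geq p\quad\text{for every }\epsilon>0
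\end{equation}
has Hausdorff dimension at most $d-pd/(d+1)$.
\end{theorem}

\begin{remark}
The paper \cite{KKLM} samples the orbit along arithmetic progressions of times. Condition \eqref{proportion} implies the same condition along each such progression, because $\log\lambda_\alpha$ is $1$-Lipschitz.
\end{remark}

\begin{lemma}\label{half}
If $\rho(\alpha)>d/2$, then \eqref{proportion} holds with $p=1/2$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $r:=d(\frac12+\eta)<\rho(\alpha)$. Fix $0<\epsilon<1$, and put $C=d\log(1/\epsilon)$ and $Z=\{t\geq0:\lambda_\alpha(t)\leq\epsilon\}$. We claim that there is $T_0$ such that for every $t\geq T_0$ one can find $t'\in[0,t-1]$ with
\begin{equation}\label{left_half}
[t',(t'+t)/2]\subset Z.
\end{equation}

Let $s=t-C-1$, and let $k$ solve \eqref{def_rho} with $K=e^{s/d}$. Put $a=d\log|k|\in[0,s]$ and $t'=a+C$. At time $u$, the lattice vector associated with $k$ has length at most
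$$\max\big(e^{u-(1/2+\eta)(a+s)},\ e^{(a-u)/d}\big).$$
The second entry is at most $\epsilon$ for $u\geq t'$. For $u\leq(t'+t)/2=(a+s)/2+C+1/2$, the first entry is at most $e^{C+1/2-\eta s}$, which is less than $\epsilon$ when $t$ is large. This proves the claim.

Given $T>T_0$, apply the claim to $t=T$, then to the resulting $t'$, and continue until the time drops below $T_0$. We obtain finitely many intervals in $[0,T]$, with disjoint interiors, which cover $[T_0,T]$. By \eqref{left_half}, the left half of each of them lies in $Z$. Hence $\mu(Z\cap[0,T])\geq(T-T_0)/2$.
\end{proof}

By \eqref{exceptional}, Lemma \ref{half} and Theorem \ref{escape},
\begin{equation}\label{upper_bound}
\dim_H\mathcal E_d\leq d-\frac d{2d+2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonsingular}]
Part (1) is Proposition \ref{step_example}. For (2), first let $r<d$. Choose $1<\beta<\tau$ with $d\beta/(1+\tau)>r$. Proposition \ref{lower} gives a non-singular totally irrational $\alpha$ with $\rho(\alpha)>r$, and Theorem \ref{main}(1) gives the required function.

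Conversely, let $\alpha$ be non-singular. There are $c>0$ and arbitrarily large $K$ with $M_d(K)\leq1/\psi(K)\leq K^d/c$. For $R=K^d/c$, Lemma \ref{easy_count} gives $N_d(R)\geq\lfloor cR^2\rfloor$. By Proposition \ref{reduction}(1), every centered function in $H^d(\T^d,\R^2)$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
The bounds \eqref{lower_bound} and \eqref{upper_bound} coincide, which proves the theorem.
\end{proof}

\end{document}
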